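\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{{\cal E}}
\newcommand{\RR}{{\cal R}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Thermostats, synchronization, inequivalent nonequilibrium ensembles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectured equivalence of the Gaussian thermostat and constant
friction in the thermodynamic limit is disproved, for hard disks among
convex obstacles and for a smooth chaotic system in which each thermostat
has a unique SRB distribution.
\end{abstract}
\maketitle

\section{Equivalence of thermostats}

For a large system in equilibrium, away from phase transitions, it does
not matter whether one fixes the energy or the temperature. In a driven
system a similar choice has to be made in the equations of motion, because
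the work of the driving force must be removed. The oldest recipe is
Drude's, a friction with a constant coefficient. The recipe preferred in
simulations adjusts the coefficient at every instant so that the kinetic
energy stays fixed. For $N$ particles of unit mass in a constant field $E$
the two models read, between elastic collisions,
\begin{equation}
\dot q_j=v_j,\qquad \dot v_j=E-\alpha v_j,\qquad
\alpha=\nu\quad\hbox{or}\quad
\alpha=\frac{E\cdot\sum_jv_j}{\sum_jv_j^2}.
\label{models}
\end{equation}
We call them the {\it friction model} and the {\it Gaussian model}.

The Gaussian model is reversible. Reversibility and the chaotic hypothesis
are the two assumptions of the fluctuation theorem \cite{GC}, whose present
state is described in Ref.~\cite{CJPS}. The friction model is not
reversible, and Gallavotti's review \cite{G} ends with a proposal that
would carry the reversible theory over to it. Take hard balls in a periodic
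box, among a lattice of obstacles that leaves no free straight path. Let
$\mu_\nu$ be the SRB distribution of the friction model, that is, the one
giving the time averages of almost all initial data. Let $\EE(\nu)$ be its
energy per particle, and let $\tilde\mu_\EE$ be the SRB distribution of the
Gaussian model at energy $\EE$ per particle.

\medskip\noindent
{\sl Equivalence conjecture} (Gallavotti): {\it in the limit of an infinite
box at fixed density, $\mu_\nu$ and $\tilde\mu_{\EE(\nu)}$ give the same
averages to local observables.}
\medskip

The Gaussian multiplier is a ratio of two extensive quantities, so one
expects it to stop fluctuating as $N\to\infty$. The work on particle
systems has supported this expectation. Evans and Sarman \cite{ES} and
Ruelle \cite{R} compared different reversible thermostats under mixing or
ergodicity assumptions. Van Zon \cite{vZ} obtained a constant friction from
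the kinetic theory of a dilute Gaussian gas. Point particles among
obstacles were studied numerically and by expansions in
Refs.~\cite{BDLR,BCKL}. Their limit $N\to\infty$ at finite times is treated
in Ref.~\cite{BCELM} for random collisions and in Ref.~\cite{Ca} for fixed
obstacles. For boundary thermostats, equivalence at finite times is a
theorem of Gallavotti and Presutti \cite{GP}. The conjecture, however,
takes the infinite time limit first, and equivalence of stationary states
is still listed as open in the recent survey \cite{DJP}.

We show that the conjecture is false. The multiplier couples each particle
to all the others, and the coupling {\it synchronizes} their passages
through the lattice. Then $\alpha$ oscillates with an amplitude independent
of $N$. In Sec.~II this is proved for hard disks, in the setting of the
conjecture, on an open set of initial data. In Secs.~III--V it is proved
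for {\it almost all} data of a smooth system whose Gaussian version has a
hyperbolic attractor. There both SRB distributions exist and are unique,
and they carry different currents.

Several ingredients have a history. Stable periodic orbits of a single
Gaussian particle among obstacles were observed by Moran and Hoover
\cite{MH}, and Wojtkowski \cite{W} showed how the field changes the
effective curvature of an obstacle. Ordered motions created by a thermostat
are a known artifact of simulations \cite{EM,HTC}. The reduction of
oscillators sharing a common load to Kuramoto's equation \cite{K} comes
from the theory of Josephson arrays \cite{SSW}. What is added here is that
Gauss' constraint gives an attractive coupling, that it can be controlled
uniformly in $N$ for infinite times, and that it destroys equivalence.

\section{Hard disks among convex obstacles.}

The obstacles will have period lattice $2{\mathbb Z}^2$. The box has side
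$2L$ and contains $N=L^2$ disks of radius $r$, and the field points along
$e=(1,0)$. Fix a continuous $h\ge0$ of compact support with
$\sum_{k\in{\mathbb Z}^2}h(q+2k)=1$, and consider the local observable
\begin{equation}
F=\sum_jh(q_j)\,(v_j^2-2\EE)^2 .
\end{equation}

\medskip\noindent
{\sl Theorem 1}: {\it There are $r>0$ and a lattice of disjoint smooth
convex obstacles, allowing no arbitrarily long free path, with the
following property. For any nonzero field strength and all small enough
$\nu>0$ there are $\EE>0$ and $b>0$, independent of $L$, such that:

(a) On a nonempty open set of data of the friction model, the time averages
of the energy per particle and of $F$ are $\EE$ and $b$.

(b) The Gaussian model with energy $\EE$ per particle has an attracting
periodic orbit, and $F=0$ in this model. The distribution carried by the
orbit has a limit $\tilde\mu$ as $L\to\infty$.

(c) $\tilde\mu$ is not the local limit of stationary distributions of the
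friction model, for any value of the friction constant, if their mean
kinetic energy in each bounded region stays bounded.

\noindent Here ``$F=0$'' refers to the attracting orbit. For each such
$\nu$ the obstacles can be taken strictly convex.}
\medskip

If the time averages were the same for almost all data, as the conjecture
presupposes, they would be those in (a) and (b). The two averages of $F$
would then differ by $b$ for every $L$. Part (c) shows that no other choice
of stationary state for the friction model reproduces $\tilde\mu$.

\medskip
{\it The obstacles.} We describe the region forbidden to the centre of a
disk, as a union of disjoint smooth convex scatterers. If $r<1/2$ is
smaller than their radii of curvature, they are the $r$-neighbourhoods of
smooth convex obstacles.

Let $\Gamma$ be the broken line through $(0,0),(1,0),(2,1),(2,2)$,
continued by the translation $(2,2)$. Since $0\le x-y\le1$ on $\Gamma$, its
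lattice translates are equal or disjoint. At every vertex of every
translate put a small scatterer with a flat side through the vertex,
oriented so that the line obeys the law of reflection. Fill the rest of the
plane, apart from a thin neighbourhood of these lines and mirrors, with a
fine periodic array of circular scatterers of finite horizon. As $\Gamma$
is not straight, every long segment goes a definite distance outside that
neighbourhood, and so meets a scatterer.

One period of $\Gamma$ has length $\ell=2+\sqrt2$. The cosine $c$ of the
angle with the field is $1,\ 1/\sqrt2,\ 0$ on its three legs, so its
averages over a period are
\begin{equation}
\bar c=2/\ell>0,\qquad \overline{c^2}=1/2>\bar c^{\,2}.
\end{equation}
Let $\phi$ be the angle of incidence at a mirror and $\Delta c$ the jump of
$c$. At $(0,0)$ we have $\Delta c=1$ and $\tan^2\phi=1$. At the other two
mirrors $\tan^2\phi=3+2\sqrt2$, and the jumps add up to $-1$. Hence
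\begin{equation}
\sum\Delta c\,\tan^2\phi=-(2+2\sqrt2)<0 .
\label{focus}
\end{equation}

Changing the unit of time leaves $\nu^2/|E|$ fixed. It is therefore enough
to take $E=\eps e$ and $\nu=\eps\bar c$, with $\eps$ small.

\medskip
{\it One disk.} Use a section across the first leg, with coordinates $X=$
(transverse position, direction), and identify lattice translates. At
$\eps=0$ the return map $P_0$ fixes $X=0$. There are three flat
reflections, so
\begin{equation}
DP_0(0)=-\begin{pmatrix}1&\ell\\0&1\end{pmatrix}.
\end{equation}
This matrix does not have the eigenvalue $1$. By the implicit function
theorem the Gaussian model with $N=1$ and unit speed has a periodic orbit
$q_0(t)$ within $O(\eps)$ of $\Gamma$.

In the friction model the speed $V$ obeys $dV/dl=\eps c/V-\nu$, where $l$
is arc length. The return map has the form
\begin{equation}
\hat X=P_0(X)+O(\eps),\qquad \hat V=V+\eps H(X,V,\eps),\qquad
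H(0,V,0)=2(V^{-1}-1),
\label{retfr}
\end{equation}
with $H$ smooth. Solving $\hat X=X$, $H=0$ by the same theorem gives a
periodic orbit with $X=O(\eps)$ and $V=1+O(\eps)$. Let $\EE$ be its mean
energy and $b$ the time variance of $V^2$ along it. Then $b>0$, because $V$
increases on the first leg. The Gaussian model at energy
$\EE=\frac12+O(\eps)$ is the one with unit speed and field $\eps/2\EE$. It
thus suffices to study it at unit speed, for all small $\eps$.

\medskip
{\it Variations at prescribed friction.} Let $\tau=\dot q_0$. Let
$\tau^\perp$ be a unit normal, reflected together with $\tau$ at
collisions, so that it changes sign after one period. Put
$k=\eps e\cdot\tau=\eps c$ and $\omega=\eps e\cdot\tau^\perp$. The
multiplier along $q_0$ is $k$, and between collisions
\[
\dot\tau=\omega\tau^\perp,\qquad \dot\tau^\perp=-\omega\tau,\qquad
\dot k=\omega^2,\qquad \dot\omega=-k\omega .
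\]
Consider a nearby disk subject to the {\it given} friction $k(t)$. Between
collisions $\delta\ddot q=-k\,\delta\dot q$. At a mirror with unit normal
$n$ and reflection $R$ the collision is delayed by
$-(n\cdot\delta q^-)/(n\cdot\tau^-)$. This gives
\begin{equation}
\delta q^+=R\,\delta q^-,\qquad
\delta v^+=R\,\delta v^-+\frac{2\eps\,e\cdot n}{\cos\phi}\,
(n\cdot\delta q^+)\,n .
\label{jump}
\end{equation}
Write $\delta q=u\tau+y\tau^\perp$ and $\delta v=A\tau+B\tau^\perp$, and
define $W,\eta$ by $\eps W=A-ku-\omega y$ and $\eta=B-\omega u$. Then
\begin{equation}
\dot u=A+\omega y,\qquad \dot W=-2cA,\qquad \dot y=\eta,\qquad
\dot\eta=-k\eta-2\omega A-\omega^2y,
\label{var}
\end{equation}
where $A=\eps(W+cu)+\omega y$. At a collision $k$ jumps by
$2\eps(e\cdot n)\cos\phi$ and $\omega$ jumps by
$2\eps(e\cdot n)(n\cdot\tau^{\perp+})$. So by Eq.~(\ref{jump}) the
variables $u,W,y$ are continuous, and
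\begin{equation}
\eta^+-\eta^-=\eps\,\Delta c\,\tan^2\phi\ y .
\label{kick}
\end{equation}

At $\eps=0$ the period map of Eqs.~(\ref{var},\ref{kick}) is the identity
on $(u,W)$ and $DP_0(0)$ on $(y,\eta)$. These two blocks have disjoint
spectra, and the blocks coupling them are $O(\eps)$. The period map is
therefore similar to a block diagonal matrix whose blocks differ from its
own diagonal blocks by $O(\eps^2)$. The first is
\begin{equation}
1+\eps\ell\begin{pmatrix}\bar c&1\\-2\overline{c^2}&-2\bar c\end{pmatrix}
+O(\eps^2).
\label{long}
\end{equation}
The displayed matrix has trace $-\bar c<0$ and determinant
$2(\overline{c^2}-\bar c^{\,2})>0$. Hence this block has spectral radius
less than $1$.

Call the second block $-M$. Since $\int k\,dt=2\eps$ over a period,
Eqs.~(\ref{focus},\ref{kick}) give
\begin{equation}
\det M=1-2\eps+O(\eps^2),\quad {\rm tr}(M-1)=O(\eps),\quad
\det(M-1)=(2+2\sqrt2)\,\ell\eps+O(\eps^2).
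\label{trans}
\end{equation}
The eigenvalues of $M$ are thus complex conjugate, of modulus
$\sqrt{\det M}<1$. All variations at prescribed friction decay.

\medskip
{\it Stability for one disk.} In the Gaussian model with $N=1$ the
variation of $\alpha$ acts only along $\tau$, and it enforces $A=0$. The
equations for $y,\eta$ are Eqs.~(\ref{var},\ref{kick}) with $A=0$. So
Eq.~(\ref{trans}) holds for its return map, and $q_0$ is linearly stable.

In both models the angle $\vartheta$ between velocity and field obeys
$d\vartheta/dl=-\eps\sin\vartheta/V^2$. In the friction model $V$ varies by
$O(\eps)$ in a period, and so does its derivative with respect to the data.
Hence, at the fixed point, the block $\partial_X\hat X$ of
Eq.~(\ref{retfr}) differs by $O(\eps^2)$ from the derivative of the
Gaussian return map. The off-diagonal blocks are $O(\eps)$, and
$\partial_V\hat V=1-2\eps+O(\eps^2)$. The same splitting into blocks shows
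that the friction orbit is linearly stable.

\medskip
{\it Many disks.} In the friction model start one disk near each of the
$L^2$ translates of a point of the stable orbit. Each disk converges to its
own translate of the orbit, with a small time shift. The disks stay at
distances close to $2$ or larger, and never touch. By the normalization of
$h$ the time average of $F$ is $b$. This proves (a).

The Gaussian model has the {\it synchronous orbit} $q_j=q_0(t)+2k_j$, with
one disk for each cell $k_j$. To linearize around it, write $v_j=p_j/\rho$
with $\rho^2=N^{-1}\sum p_j^2$. The equations become
\begin{equation}
\dot q_j=p_j/\rho,\qquad \dot p_j=\eps\rho\,e .
\end{equation}
A collision reflects one $p_j$ and leaves $\rho$ unchanged.

On a nearby orbit the $N$ almost simultaneous collisions occur in some
order, and for each order the return map extends to a smooth map. The
linearized jump at the collision of disk $j$ involves only
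$\delta q_j,\delta p_j$, because the vector field of the other disks does
not jump. These jumps commute. All orders thus give the same derivative,
and the return map is differentiable at the synchronous orbit.

The variation $\delta\rho$ depends only on the mean of the $\delta p_j$.
Therefore the mean of the variations obeys the variational equation of one
Gaussian disk. The deviations from the mean obey the equation with
$\delta\rho=0$, which is the one at prescribed friction $k(t)$. Both are
stable, so the synchronous orbit is attracting for every $N$. Its
distribution is that of the configuration $q_0(t)+2{\mathbb Z}^2$ at a
uniformly chosen time, whatever $L$ is. This proves (b).

For (c) let $g(q,v)$ be smooth, with compact support away from the
scatterers. Let $\sigma$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on
$[\frac32,\infty)$, and set
\[
G=\sum_jg(q_j,v_j)\prod_{m\ne j}\sigma(|q_j-q_m|).
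\]
No collision changes $G$. Its time derivative $\dot G$ in the model with
friction $\nu'$ therefore has zero mean in any stationary distribution. Now
$\dot G$ is continuous, local, and at most linear in the speeds. The energy
bound makes it uniformly integrable, so it would also have zero mean in
$\tilde\mu$.

In $\tilde\mu$ all the factors $\sigma$ equal $1$ and have zero derivative.
Subtracting the identity that expresses the stationarity of $\tilde\mu$ for
the Gaussian model, we would get
\[
\int (k(t)-\nu')\sum_m(v\cdot\partial_vg)(q_0(t)+2m,\dot q_0(t))\,dt=0
\]
over a period, for all $g$. This forces $k(t)\equiv\nu'$. But $k$ is
$\eps+O(\eps^2)$ on the first leg and $O(\eps^2)$ on the third. This proves
(c).

Finally fix $\nu$. The two periodic orbits and the three stability
conditions, none of which involves $N$, persist under $C^2$-small changes
of the scatterers. The splitting of the variations into mean and deviations
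does not use flatness. So the mirrors may be given a small positive
curvature, and Theorem 1 is proved.

\medskip
The determinant in Eq.~(\ref{long}) is twice the variance of the driving
force along the path. Its sign is thus no accident of the geometry chosen
here. Still, the motions just constructed are not chaotic, and they are
only known to attract open sets. One might hope that the chaotic hypothesis
restores equivalence. The next example shows that it does not.

\section{A chaotic conductor.}

We now let each particle slide along a frictionless guide, and take as
guides the flow lines of an Anosov flow. Let
\[
A=\begin{pmatrix}13&8\\8&5\end{pmatrix},
\]
acting on ${\mathbb T}^2={\mathbb R}^2/{\mathbb Z}^2$, with expanding
eigenvalue $\lambda=9+4\sqrt5$. Let $Q$ be the compact manifold obtained
from ${\mathbb T}^2\times{\mathbb R}$ by identifying $(\omega,s+2\pi)$ with
$(A\omega,s)$. A particle has a position $(\omega,s)\in Q$ and a velocity
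$v$ along $s$. The driving force along the guide is $Ef$, with $E>0$ and
\begin{equation}
f=1+a\cos s+\delta\,\xi(\omega,s),\qquad
\xi=g(A^n\omega)\,\chi(s-2\pi n)\quad\hbox{for }\ 2\pi n\le s\le2\pi(n+1).
\end{equation}
We call this interval the {\it cell} $n$. The function $\chi\ge0$ is
smooth, is supported inside $(0,2\pi)$, and has integral $2\pi$. The
function $g$ is smooth and depends only on the first coordinate of
$\omega$. It satisfies $|g|\le1$, with $g=1$ on $[\frac18,\frac38]$ and
$g=-1$ on $[\frac58,\frac78]$.

Writing $f_j=f(\omega_j,s_j)$, the two models are
\begin{equation}
\dot s_j=v_j,\qquad \dot v_j=Ef_j-\alpha v_j,\qquad
\alpha=\nu\quad\hbox{or}\quad\alpha=\frac{E\sum f_jv_j}{\sum v_j^2}.
\label{guide}
\end{equation}
Both are smooth, and the second is reversible under $v\to-v$. As in
Ref.~\cite{BDLR}, the particles interact only through the thermostat. The
thermodynamic limit is $N\to\infty$, and the local observables are the
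functions of finitely many particles.

\medskip\noindent
{\sl Theorem 2}: {\it Fix $E,\nu>0$ and put $\gamma=\nu^2/E$. For all small
enough $a>0$, all but countably many $\delta\in[a^{5/2},2a^{5/2}]$, and
every $N\ge2$:

(a) The friction model has a unique SRB distribution $\mu_\nu$. It is the
product of $N$ copies of the weakly mixing SRB distribution of a hyperbolic
attractor. Call $\EE=V^2/2$ its energy per particle.

(b) The Gaussian model with energy $\EE$ per particle has a transitive
hyperbolic attractor which attracts almost all data. It has a unique SRB
distribution $\tilde\mu_\EE$.

(c) With error terms bounded uniformly in $N$,
\begin{align}
\mu_\nu(v_1)/V&=1-\frac{a^2\gamma^2}{4(1+\gamma^2)}+O(a^3),&
\tilde\mu_\EE(v_1)/V&=1+O(a^3),\label{cur}\\
\mu_\nu(\cos(s_1-s_2))&=O(a^2),&
\tilde\mu_\EE(\cos(s_1-s_2))&=1+O(a),\label{pair}
\end{align}
and the variance of $\alpha/\nu$ in $\tilde\mu_\EE$ is
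$a^2/2+O(a^{5/2})$.}
\medskip

So at equal energy the two ensembles keep different currents as
$N\to\infty$, and their pair correlations differ by almost $1$. Yet the
Gaussian model satisfies the chaotic hypothesis, in the Axiom A form
mentioned in Ref.~\cite{G}.

We shall use twice a standard fact \cite{St,BR}. Suppose that a smooth flow
has a return map
\begin{equation}
(\omega,y)\to(A'\omega,G_\omega(y)),
\label{skew}
\end{equation}
where $A'$ is a hyperbolic automorphism of a torus and the $G_\omega$ are
uniform contractions of a compact convex set into its interior. Then there
is an invariant H\"older graph over the torus, and it attracts every orbit
exponentially fast. It generates a transitive hyperbolic attractor of the
flow. The SRB distribution is the suspension of the Lebesgue measure lifted
to the graph. It gives the time averages of every orbit whose $\omega$ is
generic for $A'$.

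\medskip
{\it The friction model.} Take $E/\nu$ as unit of velocity, so that
$\dot v=\gamma(f-v)$. Every orbit enters the region $|v-1|\le2a$ and stays
there. In that region $dv/ds=\gamma(f/v-1)$, whose right side is strictly
decreasing in $v$. The return map to $s\in2\pi{\mathbb Z}$ therefore has
the form (\ref{skew}). Call $\mu_1$ the resulting SRB distribution.

The points $(\frac14,0)$ and $(\frac34,0)$ are fixed by $A$, and there
$g=1$ and $g=-1$. The comparison principle for the equation for $v(s)$
shows that the period of the closed orbit over the first is strictly
decreasing in $\delta$. The period over the second is strictly increasing.
Except for countably many $\delta$ their ratio is irrational.

For a H\"older suspension of a Gibbs state, every measurable eigenfunction
of the flow has a continuous version \cite{PP}. A nonzero eigenfrequency
would then make all periods commensurable. Hence $\mu_1$ is weakly mixing,
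and the product of $N$ copies of it is ergodic.

Every one-particle orbit is asymptotic to an orbit on the attractor with
the same $\omega$. The resulting projection commutes with the flow. For
almost every $\omega$, a $\mu_1$-null set meets the attracting orbit in a
null set of times. Its preimage then meets every trajectory of the plane
$(s,v)$ in a null set of times. There are no rest points, so the preimage
has zero volume. Thus the projection sends volume to a measure absolutely
continuous with respect to $\mu_1$, and the same holds for $N$ copies. By
ergodicity almost all data have the statistics of the product, which proves
(a).

Put $\kappa=\gamma/(\gamma+i)$, so that $i\kappa=\gamma-\gamma\kappa$. The
quantity $w=(v-1)/a-\Re\kappa e^{is}$ obeys $\dot w=-\gamma w+O(a)$. On the
attractor, therefore,
\[
v=1+a\,\Re\kappa e^{is}+O(a^2).
\]
The distribution of $s$ modulo $2\pi$ is uniform up to a relative error
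$O(a)$. It follows that $V=1+O(a^2)$, that $\mu_1(e^{is})=O(a)$, and that
the variance of $v$ is $a^2|\kappa|^2/2+O(a^3)$. Since
$|\kappa|^2=\gamma^2/(1+\gamma^2)$, these are the left halves of
Eqs.~(\ref{cur},\ref{pair}).

\section{The Gaussian multiplier as a synchronizing force.}

For the Gaussian model take $V$ as unit of velocity. This changes $\gamma$
by a factor $1+O(a^2)$, and we keep the same letter. Let $\av{\cdot}$
denote the mean over the $N$ particles and $\|\cdot\|$ the maximum norm.
The equations are
\begin{equation}
\dot v_j=\gamma f_j-\alpha v_j,\qquad \alpha=\gamma\av{fv},\qquad
\av{v^2}=1 .
\end{equation}
The constants $C$ and the symbols $O(\cdot)$ below depend only on $g$,
$\chi$ and a compact range of $\gamma$. In particular they do not depend on
$N$.

\medskip
{\it Relaxation of the velocities.} Let $m=\av v$. Since $|f-1|\le2a$,
\[
|\alpha-\gamma m|\le2\gamma a,\qquad |\dot m-\gamma(1-m^2)|\le4\gamma a .
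\]
The data for which $m\le-\frac12$ at all positive times form a forward
invariant set. On it the divergence of the flow, $-(N-1)\alpha$, is at
least $\gamma/4$. The total volume is finite, so this set has zero volume.

For all other data eventually $m\ge1-5a$, and then
$|\alpha-\gamma|\le7\gamma a$. From
$\dot v_j=-\alpha(v_j-1)+(\gamma f_j-\alpha)$ we see that they enter the
region $\|v-1\|\le10a$. This region is forward invariant, because
$m=1-\frac12\av{(v-1)^2}$.

\medskip
{\it The phase equation.} In that region write $v_j=1+au_j$, and put
$z_j=e^{is_j}$ and $Z=\av z$. The constraint gives
$\av u=-\frac a2\av{u^2}$. Therefore
\begin{equation}
\alpha=\gamma(1+a\,\Re Z+a^2\beta),\qquad
\beta=\av{u\cos s}-\tfrac12\av{u^2}+\delta a^{-2}\av{\xi v},
\label{alpha}
\end{equation}
and
\begin{equation}
\frac a\gamma\dot u_j=a\,\Re(z_j-Z)-au_j+\delta\xi_j-a^2\beta
-a^2u_j\Re Z-a^3\beta u_j .
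\label{udot}
\end{equation}
It is convenient to use Eq.~(\ref{udot}) for all $u$ with $\|u\|\le10$. The
energy surface is then an invariant submanifold of the enlarged system.
Introduce the variables
\begin{equation}
w_j=u_j-\Re\kappa(z_j-Z),\qquad
\varphi_j=s_j+\frac a\gamma u_j-a\sin s_j+\frac{a^2}4\Im\kappa z_j^2 .
\end{equation}
At fixed $w$ we have $\varphi=s+O(a)$ in $C^1$, so $(\varphi,w)$ are
coordinates. From Eq.~(\ref{udot}) and $i\kappa=\gamma-\gamma\kappa$,
\begin{align}
\dot w_j&=-\gamma w_j+O(a),\label{wdot}\\
\dot\varphi_j&=1-a\,\Re Z-a^2\beta+\delta\xi_j-a^2u_j\Re(z_j+Z)
+\frac{a^2}2\Re\kappa z_j^2+O(a^3).\nonumber
\end{align}
Now substitute $u_j=w_j+\Re\kappa(z_j-Z)$ and use
\[
2\,\Re\kappa(z_j-Z)\ \Re(z_j+Z)=\Re\kappa(z_j^2-Z^2)+(1-|Z|^2)\,\Re\kappa
-2\,\Im\kappa\ \Im(z_j\bar Z).
\]
The terms in $z_j^2$ cancel, and $\Im\kappa=-\gamma/(1+\gamma^2)$. We
obtain
\begin{equation}
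\dot\varphi_j=\Omega+\frac KN\sum_k\sin(\varphi_k-\varphi_j)+\delta\xi_j
-a^2w_j\Re(z_j+Z)+O(a^3),\qquad K=\frac{a^2\gamma}{1+\gamma^2},
\label{phase}
\end{equation}
where $\Omega=1+O(a)$ is the same function for all $j$.

Each remainder is a smooth function of the variables of one particle and of
a fixed number of means $\av{\cdot}$. So the bounds on the remainders hold
also for their first derivatives in $(\varphi,w)$, in the maximum norm. By
Eq.~(\ref{wdot}) almost every motion enters the interior of a forward
invariant region
\[
\RR=\{\|w\|\le C_1a\}.
\]
There the term containing $w_j$ in Eq.~(\ref{phase}) is $O(a^3)$.

Eq.~(\ref{phase}) is a perturbation of Kuramoto's equation, and {\it its
coupling is attractive for every value of $\gamma$}. The rest of the proof
depends on the ordering $a^3\ll\delta\ll K$.

\medskip
{\it The attractor.} Say that a point of $\RR$ is {\it trapped} if
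$D=\max\varphi_j-\min\varphi_j\le1$, after each particle has been
represented in a suitable cell. For $D\le1$, since $\cos1>\frac12$,
Eq.~(\ref{phase}) gives
\[
\dot D\le-\tfrac12KD+C\delta
\]
(here and below, derivatives of maxima are upper right derivatives). So the
trapped set is forward invariant, and eventually $D=O(\sqrt a)$.

Use $\psi=\av\varphi$ as time, and let $\theta_j=\varphi_j-\psi$. We have
$\dot\psi=1+O(a)$ in $C^1$, and the sine term has zero mean. Hence
\[
\frac{d\theta_j}{d\psi}=\frac KN\sum_k\sin(\theta_k-\theta_j)+r_j,\qquad
\frac{dw_j}{d\psi}=-\gamma w_j+r_j',
\]
with $\|\partial_\theta r\|\le C\delta$, $\|\partial_wr\|\le Ca^2$ and
$\|\partial r'\|\le Ca$.

Take a tangent vector $(\theta',w')$ at fixed $\omega_1,\dots,\omega_N$. It
has $\av{\theta'}=0$. Let $X=\max\theta'_j-\min\theta'_j$ and $Y=\|w'\|$.
In the trapped set $\cos(\theta_k-\theta_j)\ge\frac12$, so
\[
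\frac{dX}{d\psi}\le-(\tfrac12K-C\delta)X+Ca^2Y,\qquad
\frac{dY}{d\psi}\le-\gamma Y+Ca(X+Y).
\]
For small $a$ the norm $X+a^{3/2}Y$ therefore decays at rate at least
$K/4$.

The set $\{\av\theta=0,\ D\le1,\ \|w\|\le C_1a\}$ is convex. The return map
to $\psi\in2\pi{\mathbb Z}$ thus has the form (\ref{skew}), with
$A'=A\times\dots\times A$. Its attractor lies on the energy surface,
because that surface is closed and invariant and contains trapped points
over every $\omega$ (take equal $s_j$ and $u=0$). Call $\tilde\mu_\EE$ its
SRB distribution. For almost all $(\omega_j)$ all the points
$(A^{n_j}\omega_j)$, $n\in{\mathbb Z}^N$, are generic for $A'$. So almost
every motion that becomes trapped has the statistics $\tilde\mu_\EE$.

On the attractor $D=O(\sqrt a)$. Hence $|z_j-Z|=O(\sqrt a)$ and
$\|v-1\|=O(a^{3/2})$. All particles have the same mean velocity, which is
the time average of $m=1-\frac12\av{(v-1)^2}=1+O(a^3)$. This gives the
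right halves of Eqs.~(\ref{cur},\ref{pair}). Finally Eq.~(\ref{alpha})
gives $\alpha/\gamma=1+a\cos s_1+O(a^{3/2})$, and $s_1$ is uniform up to a
relative error $O(a)$. This gives the variance of $\alpha$.

\section{Synchronization of almost all motions.}

To complete Theorem 2 we must show that almost every motion entering the
interior of $\RR$ becomes trapped. The idea is that the chaotic force
$\delta\xi$ exceeds the errors in Eq.~(\ref{phase}). Suitable values of $g$
can thus steer the phases into the trap, and such values occur on a
definite fraction of the data. In this section $N$ and $a$ are fixed.

We allow {\it fictitious motions}, in which the numbers
$g_{j,n}=g(A^n\omega_j)$ are replaced by arbitrary numbers in $[-1,1]$.
Eq.~(\ref{phase}) and the invariance of $\RR$ hold for these as well.

\medskip
{\it Steering.} For the unperturbed equation
$\dot\varphi_j=KN^{-1}\sum_k\sin(\varphi_k-\varphi_j)$, almost every
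solution converges to a state with all phases equal modulo $2\pi$
\cite{WS,T}. Once the phases lie in an arc of length $\frac14$ they keep
this property. By compactness there is $T=T(N,a)$ such that within $\delta$
of any phase vector starts a solution $\varphi^0$ whose phases lie in such
an arc after time $T$.

Take a motion in $\RR$ at a time $t'$, choose such a $\varphi^0$ starting
at $t'$, and put
\[
e_j(t)=\varphi_j(t)-\int_{t'}^t\Omega-\varphi^0_j(t).
\]
Whenever particle $j$ enters a new cell, give that cell the value
$g_{j,n}=-1$ if $e_j>0$, and $+1$ otherwise. As long as $\|e\|\le10\delta$,
Eq.~(\ref{phase}) gives
\[
\dot e_j=\delta\xi_j+O(K\delta+a^3)=\delta\,(\xi_j+O(\sqrt a)).
\]
Across a cell $\xi_j$ keeps one sign, and its time integral is
$2\pi g_{j,n}(1+O(a))$. So $|e_j|\le8\delta$ at the first entry into a
cell. By the choice of signs the same bound holds at all later entries, and
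$|e_j|\le9\delta$ in between. The assumption $\|e\|\le10\delta$ is
therefore never violated. At time $t'+T$ the phases of this fictitious
motion lie in an arc of length $\frac12$.

\medskip
{\it Dependence on the forces.} Compare two motions in $\RR$, real or
fictitious, on the energy surface. Let $\Delta s,\Delta v$ be their
differences. Let $\epsilon(t)$ be the largest difference between their
values $g_{j,n}$, where $n$ is the cell occupied by particle $j$ in the
first motion. The constraint gives $\av{\Delta v}=O(a)\|\Delta v\|$, and so
\[
\Delta\dot v=-\gamma\Delta v+O(a)(\|\Delta s\|+\|\Delta v\|)+O(\epsilon).
\]
Hence $d=\|\Delta s+\Delta v/\gamma\|+\|\Delta v\|$ satisfies
\begin{equation}
\dot d\le Ca\,d+C\epsilon(t).
\label{gron}
\end{equation}

\medskip
{\it The density argument.} Fix the initial $s_j,v_j$ and the stable
coordinates of the $\omega_j$. Let $x_j$ be the unstable coordinate of
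$\omega_j$, normalized so that the first coordinate of $A^n\omega_j$ has
slope $\lambda^n$ in $x_j$. Let ${\cal B}\subset{\mathbb R}^N$ be the set
of $x$ whose motion enters the interior of $\RR$ and is never trapped. By
Fubini's theorem it suffices to show that ${\cal B}$ has measure zero.

Suppose not. The strong density theorem \cite{Sa} says that almost every
point of a measurable set is a density point with respect to rectangles
with sides parallel to the axes, of arbitrary proportions and vanishing
diameter. Let $x^*$ be such a point of ${\cal B}$. There is a time $t_0$ at
which the motions of all $x$ near $x^*$ are in $\RR$. For a large time $t$
let $n_j$ be the cell of particle $j$ in the motion of $x^*$. Let $J$ be
the rectangle centred at $x^*$ with sides $2\lambda^{-n_j-1}$. The fraction
of $J$ occupied by ${\cal B}$ tends to $1$ as $t\to\infty$.

In $\RR$ the velocities exceed $\frac12$, and $(\log\lambda)/4\pi>\frac15$.
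So if $|x_j-x^*_j|\le\rho\lambda^{-n_j}$ for all $j$, the two motions have
$\epsilon(t'')\le C\rho\,e^{-(t-t'')/5}$ for $t_0\le t''\le t$. Also
$d(t_0)\le C'\rho\,e^{-t/5}$, where $C'$ may depend on $x^*$. For small $a$
and large $t$, Eq.~(\ref{gron}) then gives $d(t)\le C\rho$. In particular,
for every $x\in J$ particle $j$ is at time $t$ in a cell $n_j+O(1)$.

Any interval of values of $x_j$ of length $2\lambda^{-n}$ contains one of
length $\frac14\lambda^{-n}$ on which $g_{j,n}=1$, and another on which
$g_{j,n}=-1$. Moreover $\frac14\lambda^{-n}\ge2\lambda^{-n-1}$. Hence any
choice of signs for the $M$ cells following $n_j$, for all $j$, is realized
on a subrectangle of $J$ with sides $\frac14\lambda^{-n_j-M}$. These
subrectangles can be chosen nested as $M$ grows.

Let $M$ be large, let $J'\subset J$ be the subrectangle on which these
signs are all $+1$, and pick $x^0\in J'$. Define a fictitious motion with
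the same initial $s_j,v_j$ as follows:

1) in the cells $n\le n_j$ use the values $g_{j,n}$ of $x^0$;

2) in the later cells entered before $t'=t+5\pi M$ use $+1$;

3) from $t'$ on use the steering rule.

\noindent
By time $t'$ each particle has passed the cell $n_j+M$. By time $t'+T$ none
has passed the cell $n_j+M'$, where $M'=6M+\lceil T\rceil$. Complete the
signs arbitrarily up to that cell. They are realized on a subrectangle
$J''\subset J'$, which fills the fraction $(\lambda^{1-M'}/8)^N$ of $J$.

Compare the fictitious motion with that of any $x\in J''$. In the cells
$n\le n_j$ their values of $g$ differ by at most $C\lambda^{n-n_j-M}$. In
the next $M'$ cells they are equal. As above, Eq.~(\ref{gron}) gives, for
large $t$,
\[
d(t'+T)\le C\lambda^{-M}e^{Ca(5\pi M+T)} .
\]
For small $a$ the right side tends to $0$ as $M\to\infty$. Fix $M$,
independently of $t$, so large that the phases of the two motions differ by
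less than $\frac14$ at time $t'+T$. Then every $x\in J''$ is trapped at
that time.

Thus ${\cal B}$ misses a fraction of $J$ which does not depend on $t$. This
contradicts the choice of $x^*$, and Theorem 2 is proved.

\section{What remains of equivalence?}

The argument for equivalence assumed that a mean over $N$ particles does
not fluctuate when $N$ is large. Theorem 2 shows that this does not follow
from the chaotic hypothesis, even when the SRB distribution is unique. The
Gaussian state is a mixture over the phase of a collective oscillation.
The constraint itself sustains the oscillation, since the same particles
under constant friction are independent. The fluctuation theorem for
reversible Anosov systems is not affected. What fails is the general
principle by which properties of reversible models were to be transferred
to irreversible ones.

The two examples have different limitations. Theorem 1 concerns the hard
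disk model of the conjecture, but we do not know the volume of the basins,
and the mirrors are nearly flat. Theorem 2 concerns almost all data, but
its particles follow guides and do not collide. Neither says anything about
circular obstacles in a weak field.

In both examples a particle keeps for a long time the memory of its phase
with respect to the lattice. It seems plausible that equivalence holds when
this memory is lost faster than the thermostat can exploit it, as in the
incoherent regime of noisy oscillators \cite{K}. We have not proved this. A
correct form of the conjecture will need some hypothesis that excludes
collective oscillations, in addition to chaoticity.

\end{document}
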